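\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\HW{\mathcal{H}W}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\dist{{\rm dist}}
\def\inte{{\rm int}\,}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A short proof of homogenization in $W^{1,\infty}$]{A short proof of the homogenization of singular integrals in $W^{1,\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Anza Hafsa and Mandallena on the periodic homogenization of nonconvex vectorial integrals with gradients confined to a bounded convex set. Both $\Gamma$-convergence inequalities follow from one cut-off estimate, Rademacher's theorem and Fatou's lemma, applied on a grid of cubes which shrink together with the period.
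\end{abstract}

\maketitle

\section{Introduction and main results}

Fix integers $m,d\ge1$ and a nonempty bounded Lipschitz domain $\Omega\subset\RR^d$. Write $Y=]0,1[^d$, and $\MM^{m\times d}$ for the space of real $m\times d$ matrices. This note is about the limit as $\eps\to0$ of the energies
\begin{equation}\label{Ieps}
I_\eps(u)=\int_\Omega W\left(\frac{x}{\eps},\nabla u(x)\right)dx,\qquad u\in W^{1,\infty}(\Omega;\RR^m),
\end{equation}
where $W:\RR^d\times\MM^{m\times d}\to[0,+\infty]$ is a Borel function, $Y$-periodic in $x$, which equals $+\infty$ for matrices outside a compact convex set. Neither convexity nor continuity of $W(x,\cdot)$ is required.

Under polynomial growth, nonconvex homogenization goes back to Braides \cite{B85} and M\"uller \cite{M87}. Scalar problems with constraints are the subject of \cite{CD02}. The $\Gamma$-limit of \eqref{Ieps} in the vectorial case was found by Anza Hafsa and Mandallena \cite{AM09}. Their lower bound approximates $W$ by integrands of linear growth, treats these by blow-up and a subadditive theorem, and returns to $W$ through M\"uller's truncation theorem \cite{M99}. Their upper bound uses piecewise affine approximation and a further relaxation of the cell formula, whose continuity and radial extension must be studied. The theory was developed in \cite{AM12} for bounded effective domains, and in \cite{AM11,DG16} for convex growth. In \cite{AMZ15,AM15} piecewise affine approximation is replaced by the construction and differentiation of a Vitali envelope of local Dirichlet problems.

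The proof below needs none of these tools. Instead of letting $\eps\to0$ on a fixed cube and shrinking the cube afterwards, we use for each $\eps$ a single grid, whose mesh is an integer multiple of $\eps$ and tends to zero slowly. Energies become integrals of step functions, which we estimate pointwise wherever $u$ is differentiable. Fatou's lemma then gives the lower bound, and its reverse form gives the upper bound.

Several ideas are borrowed. The cut-off followed by a contraction $u\mapsto tu$ is that of \cite{AM11,AMZ15}. Comparison with the tangent map comes from the blow-up method \cite{FM92}, and periodic test functions from \cite{B85,M87}. The use of local Dirichlet problems comes from \cite{DM86,BFM98} and, for unbounded integrands, from \cite{AMZ15}, which is the closest earlier argument. Lower bounds through local averages of the energy also appear in the two-scale method of \cite{SS12,BSS16}. Our contribution is the way the grid reduces both inequalities to one pointwise comparison.

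\subsection{Main results}
Let $C\subset\MM^{m\times d}$ be bounded and convex, with $0\in\inte C$, and put $K=\overline C$. Throughout, $W(x,\xi)=+\infty$ whenever $\xi\notin K$. The hypotheses of \cite{AM09} are the following.
\begin{itemize}
\item[(H$_1$)] Given $\sigma>0$, every $t<1$ close enough to $1$ satisfies
\[
W(x,t\xi)\le W(x,\xi)+\sigma\quad\mbox{for all }(x,\xi)\in\RR^d\times\MM^{m\times d}.
\]
\item[(H$_2$)] For each compact $L\subset\inte C$, the function $\sup_{\xi\in L}W(\cdot,\xi)$ belongs to $L^\infty_{\rm loc}(\RR^d)$.
\item[(H$_3$)] For each $s>0$ there is a compact $L\subset\inte C$ such that $W\ge s$ on $\RR^d\times(K\setminus L)$.
\end{itemize}
In \cite{AM09}, (H$_1$) is stated for $W(x,\xi)<+\infty$; the other case is trivial.

Norms of vectors and matrices are Euclidean. Elements of $W^{1,\infty}$ on $\Omega$ or on a cube are identified with Lipschitz functions on the closure, and $W^{1,\infty}_0$ consists of those vanishing on the boundary. The cell formula and its lower semicontinuous envelope are
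\begin{align*}
\HW(\xi)&=\inf\left\{\frac1{n^d}\int_{nY}W(y,\xi+\nabla\phi(y))\,dy:\ n\in\NN^*,\ \phi\in W^{1,\infty}_0(nY;\RR^m)\right\},\\
\overline{\HW}(\xi)&=\sup_{r>0}\ \inf_{|\zeta-\xi|\le r}\HW(\zeta).
\end{align*}

\begin{theorem}\label{main}
Under {\rm (H$_1$)} and {\rm (H$_2$)}, the $\Gamma$-limit of $I_\eps$ on $W^{1,\infty}(\Omega;\RR^m)$, for the convergence of $L^1(\Omega;\RR^m)$, is
\[
I_{\rm hom}(u)=\int_\Omega\overline{\HW}(\nabla u(x))\,dx.
\]
More precisely, for each $u\in W^{1,\infty}(\Omega;\RR^m)$:
\begin{itemize}
\item[\rm (i)] $\liminf_{\eps\to0}I_\eps(u_\eps)\ge I_{\rm hom}(u)$ whenever $u_\eps\to u$ in $L^1$;
\item[\rm (ii)] $\limsup_{\eps\to0}I_\eps(u_\eps)\le I_{\rm hom}(u)$ for some family $u_\eps\to u$ in $L^1$.
\end{itemize}
\end{theorem}

The same proof handles boundary values. Let $J_\eps$ and $J_{\rm hom}$ agree with $I_\eps$ and $I_{\rm hom}$ on $W^{1,\infty}_0(\Omega;\RR^m)$ and be $+\infty$ on the rest of $W^{1,\infty}(\Omega;\RR^m)$.

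\begin{theorem}[Zero boundary values]\label{dirichlet}
Under {\rm (H$_1$)} and {\rm (H$_2$)}, assertions {\rm (i)} and {\rm (ii)} also hold for $J_\eps$ and $J_{\rm hom}$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{AM09}, where (H$_3$) is assumed as well. We never use (H$_3$), but we claim no priority for its removal; compare \cite{AM11,AM12}.
\end{remark}

Both inequalities rest on the next estimate. All cubes are open, with edges parallel to the axes. For a cube $Q$ and $v\in W^{1,\infty}(Q;\RR^m)$, define the mean energy and its infimum at fixed boundary values by
\[
E_\eps(v;Q)=\frac1{|Q|}\int_QW\left(\frac y\eps,\nabla v(y)\right)dy,\qquad
\D_\eps(v;Q)=\inf_{\phi\in W^{1,\infty}_0(Q;\RR^m)}E_\eps(v+\phi;Q).
\]

\begin{proposition}\label{cutoff}
Suppose {\rm (H$_1$)} and {\rm (H$_2$)}. For every $\sigma\in]0,1[$ there are $t\in[1-\sigma,1[$ and $\eta>0$ with the following property. If $\eps>0$, if $Q$ is a cube of side $\delta$, and if $u,v\in W^{1,\infty}(Q;\RR^m)$ satisfy $\nabla u\in K$ a.e. and $\|u-v\|_{\infty,Q}\le\eta\delta$, then
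\[
\D_\eps(tu;Q)\le E_\eps(v;Q)+\sigma.
\]
\end{proposition}

\subsection{Organization of the paper}
Section \ref{grid} sets up the grid. Theorems \ref{main} and \ref{dirichlet} are deduced from Proposition \ref{cutoff} in Section \ref{proofs}. The proposition itself is proved in Section \ref{last}, independently of Section \ref{proofs}.

\section{Cubes of intermediate size}\label{grid}

Fix $\rho,R>0$ such that $\{|\xi|\le\rho\}\subset K\subset\{|\xi|\le R\}$. For $s\in[0,1[$ the compact set $sK$ lies in $\inte C$, by the line segment principle \cite[Theorem 2.33]{RW98}. Hence (H$_2$) and periodicity provide $M_s\in[0,+\infty[$ such that
\begin{equation}\label{bound}
\sup_{\xi\in sK}W(y,\xi)\le M_s\quad\mbox{for a.e. }y\in\RR^d.
\end{equation}

Suppose that integers $n_\eps\ge1$ have been chosen so that $\delta_\eps=n_\eps\eps\to0$. Let $\G_\eps$ be the finite family of the cubes $\delta_\eps(z+Y)$, $z\in\ZZ^d$, whose closure lies in $\Omega$. For $x\in\Omega$ put
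\[
Q_\eps(x)=\delta_\eps(z+Y),\quad\mbox{where $z\in\ZZ^d$ is determined by }x\in\delta_\eps\big(z+[0,1[^d\big).
\]
For each $x\in\Omega$ we have $Q_\eps(x)\in\G_\eps$ once $\eps$ is small. We record two facts.

First, let $u\in W^{1,\infty}(\Omega;\RR^m)$. By Rademacher's theorem, at almost every $x\in\Omega$ it has a tangent map $a_x(y)=u(x)+\nabla u(x)(y-x)$. Since $|y-x|\le\sqrt d\,\delta_\eps$ on $Q_\eps(x)$, at such a point
\begin{equation}\label{tangent}
\|u-a_x\|_{\infty,Q_\eps(x)}=o(\delta_\eps)\quad\mbox{as }\eps\to0.
\end{equation}

Second, for every affine map $a$ with gradient $\xi$,
\begin{equation}\label{cell}
\HW(\xi)\le\D_\eps(a;Q)\quad\mbox{for all }Q\in\G_\eps.
\end{equation}
Indeed, $Q=\eps(p+n_\eps Y)$ with $p\in\ZZ^d$. If $\phi\in W^{1,\infty}_0(Q;\RR^m)$, then $\psi(y)=\eps^{-1}\phi(\eps(p+y))$ belongs to $W^{1,\infty}_0(n_\eps Y;\RR^m)$, and periodicity gives
\[
E_\eps(a+\phi;Q)=n_\eps^{-d}\int_{n_\eps Y}W(y,\xi+\nabla\psi(y))\,dy\ge\HW(\xi).
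\]

\section{Proof of Theorems \ref{main} and \ref{dirichlet}}\label{proofs}

\subsection{Proof of the $\Gamma$-liminf inequality}
Let $u_\eps\to u$ in $L^1$. We may suppose that $\liminf_{\eps\to0}I_\eps(u_\eps)$ is finite, and restrict $\eps$ to a sequence along which the energies are finite and converge to this value. Then $\nabla u_\eps\in K$ a.e. As $\Omega$ is a bounded Lipschitz domain, the $u_\eps$ are equi-Lipschitz, so $u_\eps\to u$ uniformly on $\overline\Omega$ by Ascoli's theorem. Also $\nabla u_\eps\to\nabla u$ weakly$^*$ in $L^\infty$, so $\nabla u\in K$ a.e., because $K$ is closed and convex.

Let $n_\eps$ be the least integer greater than $\eps^{-1}\|u_\eps-u\|_\infty^{1/2}$. Then
\begin{equation}\label{slow}
\delta_\eps\to0\quad\mbox{and}\quad\|u_\eps-u\|_\infty\le\delta_\eps^2.
\end{equation}
Define a step function on $\Omega$ by
\[
g_\eps(x)=\begin{cases}E_\eps(u_\eps;Q_\eps(x))&\mbox{if }Q_\eps(x)\in\G_\eps,\\0&\mbox{otherwise.}\end{cases}
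\]
Since $W\ge0$, we have $g_\eps\ge0$ and $\int_\Omega g_\eps\le I_\eps(u_\eps)$.

Fix a point $x$ at which \eqref{tangent} holds and $\xi=\nabla u(x)\in K$. By \eqref{tangent} and \eqref{slow},
\[
\|a_x-u_\eps\|_{\infty,Q_\eps(x)}=o(\delta_\eps).
\]
Given $\sigma\in]0,1[$, let $t=t_\sigma$ and $\eta$ be as in Proposition \ref{cutoff}. For small $\eps$ the proposition applies to the pair $(a_x,u_\eps)$ on $Q_\eps(x)$. Together with \eqref{cell} it yields
\[
\HW(t_\sigma\xi)\le\D_\eps(t_\sigma a_x;Q_\eps(x))\le g_\eps(x)+\sigma.
\]
Let $\eps\to0$ and then $\sigma\to0$. Since $t_\sigma\xi\to\xi$, we get
\[
\overline{\HW}(\nabla u(x))\le\liminf_{\eps\to0}g_\eps(x).
\]
This holds for almost every $x\in\Omega$, so by Fatou's lemma
\[
I_{\rm hom}(u)\le\liminf_{\eps\to0}\int_\Omega g_\eps(x)\,dx\le\liminf_{\eps\to0}I_\eps(u_\eps).
\]

For $J_\eps$, choose the sequence in the same way. Finite energy now forces $u_\eps=0$ on $\partial\Omega$, and uniform convergence gives $u=0$ on $\partial\Omega$. Thus $J_{\rm hom}(u)=I_{\rm hom}(u)$ and the same inequality applies.\hfill$\square$

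\subsection{Proof of the $\Gamma$-limsup inequality}
We may suppose $I_{\rm hom}(u)<+\infty$. If $\HW(\xi)$ is finite, then $\xi$ is the mean value of a $K$-valued function $\xi+\nabla\phi$, so $\xi\in K$. As $K$ is closed, $\overline{\HW}=+\infty$ outside $K$. Hence $\nabla u\in K$ a.e.

Take $n_\eps=\lceil\eps^{-1/2}\rceil$, so that $n_\eps\to+\infty$ and $\delta_\eps\to0$. Fix $\sigma\in]0,1[$, let $t$ and $\eta$ be as in Proposition \ref{cutoff}, and set
\[
h_\eps(x)=\begin{cases}\D_\eps(tu;Q_\eps(x))&\mbox{if }Q_\eps(x)\in\G_\eps,\\M_t&\mbox{otherwise.}\end{cases}
\]
Testing with $\phi=0$ and using \eqref{bound} shows that $0\le h_\eps\le M_t$.

For each $Q\in\G_\eps$ choose $\phi_Q\in W^{1,\infty}_0(Q;\RR^m)$ with $E_\eps(tu+\phi_Q;Q)\le\D_\eps(tu;Q)+\sigma$. Extend it by zero and put
\[
u_\eps^\sigma=tu+\sum_{Q\in\G_\eps}\phi_Q\in W^{1,\infty}(\Omega;\RR^m).
\]
Finiteness of the energy gives $t\nabla u+\nabla\phi_Q\in K$ a.e. in $Q$. Hence $|\nabla\phi_Q|\le2R$, and so $|\phi_Q|\le R\delta_\eps$. Using \eqref{bound} outside the cubes, we obtain
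\begin{equation}\label{recovery}
\|u_\eps^\sigma-u\|_\infty\le\sigma\|u\|_\infty+R\delta_\eps,\qquad I_\eps(u_\eps^\sigma)\le\int_\Omega h_\eps(x)\,dx+\sigma|\Omega|.
\end{equation}

To estimate $h_\eps$, fix a point $x$ at which \eqref{tangent} holds and $\xi=\nabla u(x)$ satisfies $\overline{\HW}(\xi)<+\infty$. By the definitions of $\overline{\HW}$ and $\HW$, there are $\zeta\in\MM^{m\times d}$, $k\in\NN^*$ and $\phi\in W^{1,\infty}_0(kY;\RR^m)$ such that
\[
|\zeta-\xi|\le\frac{\eta}{2\sqrt d}\quad\mbox{and}\quad\frac1{k^d}\int_{kY}W(y,\zeta+\nabla\phi(y))\,dy\le\overline{\HW}(\xi)+\sigma.
\]
They depend on $x$ and $\sigma$ but not on $\eps$. Since they do not enter the definition of $u_\eps^\sigma$, no measurability or uniformity in $x$ is needed. Extend $\phi$ to $\RR^d$ by $kY$-periodicity and put
\[
v_\eps(y)=u(x)+\zeta(y-x)+\eps\phi(y/\eps).
\]
By \eqref{tangent} and $\eps=o(\delta_\eps)$, for small $\eps$ we have
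\[
\|u-v_\eps\|_{\infty,Q_\eps(x)}\le o(\delta_\eps)+\frac\eta2\delta_\eps+\eps\|\phi\|_\infty\le\eta\delta_\eps .
\]
So Proposition \ref{cutoff} applies to the pair $(u,v_\eps)$ and gives $h_\eps(x)\le E_\eps(v_\eps;Q_\eps(x))+\sigma$.

Now $E_\eps(v_\eps;Q_\eps(x))$ is the mean of the nonnegative $kY$-periodic function $W(\cdot,\zeta+\nabla\phi(\cdot))$ over a cube of side $n_\eps$. That cube lies in one of side $k\lceil n_\eps/k\rceil\le n_\eps+k$, over which the mean is the same as over $kY$. Therefore
\[
h_\eps(x)\le\left(1+\frac k{n_\eps}\right)^d\left(\overline{\HW}(\xi)+\sigma\right)+\sigma
\]
for small $\eps$. It follows that
\[
\limsup_{\eps\to0}h_\eps(x)\le\overline{\HW}(\nabla u(x))+2\sigma\quad\mbox{for a.e. }x\in\Omega.
\]
Apply Fatou's lemma to $M_t-h_\eps\ge0$ along an arbitrary sequence $\eps\to0$. With \eqref{recovery} this gives
\begin{equation}\label{almost}
\limsup_{\eps\to0}I_\eps(u_\eps^\sigma)\le I_{\rm hom}(u)+3\sigma|\Omega|.
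\end{equation}

Finally, by \eqref{recovery} and \eqref{almost}, there is a sequence $(\eps_j)_{j\ge2}$ decreasing strictly to $0$ such that, for $\eps\le\eps_j$,
\[
\|u_\eps^{1/j}-u\|_\infty\le\frac{1+\|u\|_\infty}j\quad\mbox{and}\quad I_\eps(u_\eps^{1/j})\le I_{\rm hom}(u)+\frac{4|\Omega|}j.
\]
The family defined by $u_\eps=u_\eps^{1/j}$ for $\eps_{j+1}<\eps\le\eps_j$ satisfies (ii).

If $J_{\rm hom}(u)<+\infty$, then $u$ vanishes on $\partial\Omega$, and so does every $u_\eps^\sigma$. The same family therefore proves (ii) for $J_\eps$.\hfill$\square$

\section{Convexity of the constraint and proof of Proposition \ref{cutoff}}\label{last}

By (H$_1$), choose $t\in[1-\sigma,1[$ such that $W(y,t\xi)\le W(y,\xi)+\sigma/2$ for all $(y,\xi)$. With $\rho$ and $M_s$ as in Section \ref{grid}, set
\[
s=\frac{1+t}2,\qquad\lambda=\frac{\sigma}{4d(1+M_s)},\qquad\eta=\lambda(s-t)\rho.
\]
Let $\eps,Q,u,v$ be as in the statement. We may suppose $E_\eps(v;Q)<+\infty$, so that $\nabla v\in K$ a.e. Define on $\overline Q$
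\[
\theta(y)=\min\left\{1,\frac{\dist(y,\partial Q)}{\lambda\delta}\right\},\qquad w=t\big(u+\theta(v-u)\big).
\]
Then $w-tu\in W^{1,\infty}_0(Q;\RR^m)$. Moreover $w=tv$ outside the layer $S=\{y\in Q:\dist(y,\partial Q)\le\lambda\delta\}$, whose measure is at most $2d\lambda|Q|$. Almost everywhere in $Q$,
\[
\nabla w=t\big((1-\theta)\nabla u+\theta\nabla v\big)+t\,(v-u)\otimes\nabla\theta .
\]
The first term belongs to $tK$. The second has norm at most $\eta\delta/(\lambda\delta)=(s-t)\rho$, so it belongs to $(s-t)K$. By convexity, $\nabla w\in tK+(s-t)K=sK$ a.e. Using \eqref{bound} in $S$ and the choice of $t$ in $Q\setminus S$, we conclude that
\[
\D_\eps(tu;Q)\le E_\eps(w;Q)\le2d\lambda M_s+E_\eps(v;Q)+\frac\sigma2\le E_\eps(v;Q)+\sigma.
\]
This proves the proposition.\hfill$\square$

\end{document}
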